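\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\df}{def}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{A nearly sharp Duffin--Schaeffer theorem\\ for moving targets in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hauke and Ram\'irez showed that the Duffin--Schaeffer conjecture with a moving target is false in dimension one. We prove that it fails only narrowly. Let $\psi:\N\to[0,1/2]$ be any function for which $\sum\psi(q)\exp(-(\log\log\log q)^{3+\eps})$ diverges for some $\eps>0$, and let $(y_q)$ be any real sequence. Then for almost every $x$ the inequality $|qx-a-y_q|<\psi(q)$ has infinitely many solutions in coprime $a$ and $q$. The exponent $3+\eps$ cannot be taken below $1$, even for $y_q=0$. The previous result in this generality, due to Yu, needed extra divergence by a factor $\exp(C\log q/\log\log q)$. The proof constructs, for an arbitrary moving target, a shifted coprimality condition that makes the approximation sets quasi-independent on average outside small exceptional sets.
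\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\psi:\N\to[0,\infty)$, and let $y=(y_q)_{q\in\N}$ be a real sequence, called a moving target. We write $W'(y,\psi)$ for the set of $x\in[0,1]$ such that
\[
|qx-a-y_q|<\psi(q)
\]
holds for infinitely many coprime pairs $(a,q)\in\Z\times\N$. Dropping coprimality gives a larger set $W(y,\psi)$. Lebesgue measure is denoted by $\lambda$.

For constant $y$ and monotonic $\psi$, the theorems of Khintchine and Sz\"usz~\cite[1958]{Sz} give $\lambda(W(y,\psi))=1$ whenever $\sum\psi(q)$ diverges. For arbitrary $\psi$, Duffin and Schaeffer~\cite[1941]{DS} predicted that $\lambda(W'(0,\psi))=1$ exactly when $\sum\varphi(q)\psi(q)/q$ diverges. Before Koukoulopoulos and Maynard~\cite[2020]{KM} proved this, progress was measured by the extra divergence required, that is, by the factor by which the terms of the series had to be divided. It fell from $\exp(C\log q/\log\log q)$~\cite[2012]{HPV} to $\exp(c\log\log q\log\log\log q)$~\cite[2013]{BHHV} and then to $(\log q)^\eps$~\cite[2019]{ALMTZ}.

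Hauke and Ram\'irez~\cite[2024]{HR} proved the analogue of the conjecture for all moving targets in dimensions $m\geq3$, and constructed a moving target for which it fails in dimension one. It is now known to fail even for non-zero rational constants $y$~\cite[2026]{HL}. For constant $y$, the weak form of the conjecture, with $W$ in place of $W'$, is proved in the preprint~\cite[2026]{OAI}.

Much less is known on the positive side when the target moves. Yu~\cite[2019]{Yu} obtained full measure of $W'(y,\psi)$ with extra divergence $\exp(C\log q/\log\log q)$. He could reduce this to a power of $\log q$ only under the hypothesis $\psi(q)\ll(\log q)^A/q$, and left open whether that hypothesis can be removed. For monotonic $\psi$ and the set $W(y,\psi)$, Michaud and Ram\'irez~\cite[2025]{MR} need a factor of about $(\log q)^{1/2}$.

Our main result needs a factor that is only quasi-polynomial in $\log\log q$, and has no hypothesis on the regularity or decay of $\psi$.

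\begin{thm}\label{main}
Let $\psi:\N\to[0,\frac12]$, and suppose that for some $\eps>0$
\begin{equation}\label{div}
\sum_{q\geq16}\frac{\psi(q)}{\exp\big((\log\log\log q)^{3+\eps}\big)}=\infty .
\end{equation}
Then $\lambda(W'(y,\psi))=1$ for every real sequence $y=(y_q)_{q\in\N}$.
\end{thm}

\begin{rem}
No exponent less than $1$ can replace $3+\eps$. Take $y=0$, let $\psi$ equal $1/(k\sqrt{\log k})$ at the product of the first $k\geq3$ primes, and let it vanish elsewhere. Then $\sum\varphi(q)\psi(q)/q$ converges, so $W'(0,\psi)$ is null, while \eqref{div} holds with any exponent below $1$.
\end{rem}

\subsection{Consequences, remarks and open questions}

\subsubsection*{Extra divergence}
The denominator in \eqref{div} is $(\log q)^{o(1)}$. Hence, for $\psi\leq\frac12$, the homogeneous theorem of~\cite{ALMTZ} holds for every moving target, and Yu's decay hypothesis can be removed. The theorem also lowers the extra divergence needed for monotonic $\psi$. For $W(y,\psi)$ the restriction $\psi\leq\frac12$ is immaterial.

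\subsubsection*{Shifted coprimality}
For constant $y$, coprimality conditions adapted to rational approximations of $y$ are used in~\cite{CT,BHV}. Hauke and Ram\'irez suggested that something similar might be possible for a moving target. Proposition~\ref{key} supplies such a condition, with the loss visible in \eqref{div}. Because of this loss we do not settle their Question~1 or Conjecture~2, which allow no extra divergence. We also leave the following open.

\begin{question}
Can the denominator in \eqref{div} be replaced by a power of $\log\log q$?
\end{question}

\subsubsection*{Hausdorff measure statements}
Applying Theorem~\ref{main} to $\min\{qf(\psi(q)/q),\frac12\}$, and then the mass transference principle~\cite{BV}, gives the following.

\begin{cor}
Let $\psi:\N\to[0,\frac12]$ and let $f$ be a dimension function with $f(r)/r$ monotonic. If \eqref{div} holds with $\min\{qf(\psi(q)/q),1\}$ in place of $\psi(q)$, then $\mathcal H^f(W'(y,\psi))=\mathcal H^f([0,1])$ for every moving target $y$.
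\end{cor}

\section{Proof of Theorem \ref{main}}

\subsection{Proof strategy and insights}

We use the second moment method. The obstacle, identified in~\cite{HR}, comes from pairs $q,r$ with a very large common divisor. Their intervals should almost never meet, but a moving target can make them meet at any numerators it likes. We show that nearly all such meetings can be avoided by forbidding one more class of numerators modulo each prime $p\mid q$.

Suppose first that all centres are rational with a common system of $p$-adic coordinates. A constructive form of Rogers's theorem on unions of residue classes (see \cite[p.~242]{HRoth}, and~\cite{HeR} for a use in inhomogeneous approximation) then makes the sets disjoint by forbidding one digit for each prime. However, that digit depends on the earlier digits, which rules out the usual sieve estimates. We run the construction on many samples at once, and use an entropy argument of the kind known as correlation rounding~\cite{RT} to remove this dependence (Lemma~\ref{choose}).

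In general there are no common coordinates. We let each $q$ take its coordinates from a random nearby denominator, drawn from a distribution so spread out that overlapping sets often make the same choice (Lemma~\ref{local}). Overlaps that involve large primes are shown to be rare. This uses the structure of sets with many large common divisors (Lemma~\ref{frame}), for which we adapt the minimal counterexample form~\cite{GW,HVW} of the method of~\cite{KM}, and an incidence estimate proved in Appendix~\ref{app}.

Apart from elementary prime number estimates and facts about entropy, we quote only the upper bound sieve and Vinogradov's lemma on linear phases.

\subsection{Reduction to one block}

We work on $\R/\Z$ and write $C_n=\frac1n\Z/\Z$. We may assume that $\psi$ is supported on odd or on even integers. In the even case coprime numerators are odd, and we substitute $q=2q'$, $a=2a'+1$. In both cases we are left with the following situation. There are centres $c_q$, radii $\delta_q=\psi(q)/q$ and sets
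\[
A_q=\bigcup_{i\bmod q}\Big(c_q+\frac iq-\delta_q,\ c_q+\frac iq+\delta_q\Big).
\]
We call $i$ the \emph{index} of a point of $A_q$. For each odd prime $p\mid q$, one class of indices modulo $p$ is \emph{forbidden}. We must show that almost every $x$ lies in infinitely many $A_q$ with an index that is not forbidden. We may discard all $q$ with $\psi(q)<q^{-2}$.

Write $\psi(V)=\sum_{q\in V}\psi(q)$ for the \emph{mass} of $V$. Decrease $\eps$, so that in particular $\eps\leq\frac12$. Then \eqref{div} gives infinitely many integers $\sigma$ for which there is a set $\cQ$ of integers with $\sigma-1<\log\log\log q\leq\sigma$ and
\[
M:=\psi(\cQ)=\exp(\sigma^{3+\eps})+O(1).
\]
All asymptotic notation refers to $\sigma\to\infty$. Put
\[
Q=\exp\exp\exp\sigma,\qquad z=\exp(e^{3\sigma}),\qquad \eta=e^{-2\sigma}.
\]
An integer is \emph{smooth} if all its prime factors are at most $z$, and \emph{rough} if they all exceed $z$. We write $n^\sharp$ for the rough part of $n$. Since $z^\eta=\log Q$, we have for $n\leq Q^2$
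\begin{equation}\label{basic}
\sum_{p\leq z}\frac1p\ll\sigma,\qquad \sum_{b\mid n}\frac1b\ll e^\sigma,\qquad \sum_{d\mid n^\sharp}d^{-\eta}\ll1 .
\end{equation}
A quantity is \emph{negligible} if it is $O(Me^{-\sigma^2})$. For $q,r\in\cQ$ let
\[
D(q,r)=\lcm(q,r)\max(\delta_q,\delta_r),\qquad m(q,r)=\gcd(q,r)\min(\delta_q,\delta_r)=\frac{\psi(q)\psi(r)}{D(q,r)} .
\]
The differences of the centres of $A_q$ and $A_r$ form a coset of $C_{\lcm(q,r)}$, each occurring $\gcd(q,r)$ times. Hence, for every real $\beta$,
\begin{equation}\label{triv}
\lambda\big(A_q\cap(A_r-\beta)\big)\ll m(q,r)+\psi(q)\psi(r).
\end{equation}

A \emph{sifted set} $R_q\subset A_q$ is obtained by deleting, for each prime $p\mid q$ with $p\leq z$, at most $\min(2,p-1)$ classes of indices modulo $p$, including the forbidden class if $p$ is odd. Thus $\lambda(R_q)\gg e^{-6\sigma}\psi(q)$. The following is the heart of the paper, and is proved in Section~\ref{sec:key}.

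\begin{prop}\label{key}
There are $\cQ_1\subset\cQ$ with $\psi(\cQ_1)\gg Me^{-\sigma}$, sifted sets $R_q$ and measurable sets $E_q\subset R_q$ such that
\[
\sum_{q\in\cQ_1}\lambda(E_q)\sim\sum_{q\in\cQ_1}\lambda(R_q),\qquad
\sum_{\substack{q,r\in\cQ_1\\ D(q,r)\leq M^{-3}}}\lambda(E_q\cap E_r)\leq M^{1+o(1)} .
\]
\end{prop}

\subsection{Pairs with a large common divisor}

A \emph{frame} is a triple $(N,u,u')$ of positive integers with $N\leq Q^2$ and $\gcd(u,u')=1$. A pair $(q,r)$ \emph{fits} it if
\[
q=uN\frac ab,\qquad r=u'N\frac{a'}{b'},\qquad b\mid N,\quad b'\mid N,
\]
where each of $(a,b)$, $(a',b')$, $(a,a')$, $(b,b')$ and $(aa'bb',uu')$ is a coprime pair. Then $\gcd(q,r)=N/(bb')$ and $\lcm(q,r)=Nuu'aa'$.

Let $A,A',\delta,\delta'$ be powers of $2$. The corresponding \emph{box} $\mathcal B$ is the set of fitting pairs for which $a/A$, $a'/A'$, $\delta_q/\delta$ and $\delta_r/\delta'$ lie in $(\frac12,1]$. Put
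\[
\Delta=\max(\delta/\delta',\delta'/\delta),\qquad t_{\mathcal B}=\max(\delta,\delta')Nuu'AA',
\]
so that $D(q,r)\asymp t_{\mathcal B}$ on $\mathcal B$. For a weight $0\leq\omega(q,r)\ll m(q,r)$, define the \emph{density} $\vartheta$ of the box by
\[
\omega(\mathcal B)=\vartheta e^{2\sigma}\min(\delta,\delta')NAA'=\frac{\vartheta e^{2\sigma}t_{\mathcal B}}{uu'\Delta}.
\]
Since $m(q,r)\leq\min(\delta,\delta')N/(bb')$, we have $\vartheta\ll1$ by \eqref{basic}. Also $\omega(\mathcal B\cap(V\times W))\ll\psi(V)\psi(W)/t_{\mathcal B}$ for any $V,W$. A geometric mean of the two bounds gives, for $\xi=\frac12+\tau$ with $0\leq\tau\leq\frac1{100}$,
\begin{equation}\label{box}
\omega(\mathcal B\cap(V\times W))\ll\big(\psi(V)\psi(W)\big)^{\xi}\,t_{\mathcal B}^{-2\tau}\Big(\frac{\vartheta e^{2\sigma}}{uu'\Delta}\Big)^{1-\xi}.
\end{equation}

\begin{lem}\label{frame}
Fix $0<\tau\leq\frac1{100}$. Let $t>0$, and let $0\leq\omega\ll m$ be supported on pairs with $t<D(q,r)\leq2t$. Then there is a frame such that
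\[
\omega(\cQ^2)\ll_\tau e^\sigma M^{1+2\tau}t^{-2\tau}(uu')^{-\tau/2}\max\big(\vartheta\Delta^{-1/2}\big)^{1/3},
\]
where the maximum is over the boxes of that frame.
\end{lem}

\begin{proof}
Assume $\omega\neq0$ and let $\kappa=(1-3\tau)/2$. Consider triples $(V,W,\mathcal P)$, where $V,W\subset\cQ$ are non-empty and $\mathcal P$ is a set of primes $p\leq Q$ such that $v_p$ is constant on $V$ and constant on $W$. Let $u/u'$ be the $\mathcal P$-part of $q/r$ for $(q,r)\in V\times W$, in lowest terms. The \emph{quality} of the triple is
\[
\omega(V\times W)(uu')^\kappa\big(\psi(V)\psi(W)\big)^{-\xi}.
\]
For $p\notin\mathcal P$, let $\alpha_i$ and $\beta_j$ be the proportions of the mass of $V$ and $W$ with $v_p=i$ and $v_p=j$. Let $\mu_{ij}$ be the corresponding proportion of $\omega(V\times W)$, and let $\varpi=p^{-\kappa}$. Passing to these subsets and adding $p$ to $\mathcal P$ multiplies the quality by $\mu_{ij}\varpi^{-|i-j|}(\alpha_i\beta_j)^{-\xi}$. As $\sum\varpi^{|i-j|}(\alpha_i\beta_j)^{1/2}\ll1$, this factor is $\gg1$ for some $i,j$.

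Let $p_0$ be large in terms of $\tau$, and take a triple of maximal quality among those for which $\mathcal P$ contains all $p\leq p_0$. Its quality is $\gg_\tau\omega(\cQ^2)M^{-2\xi}$, and for $p\notin\mathcal P$ we have $\mu_{ij}\leq\varpi^{|i-j|}(\alpha_i\beta_j)^\xi$. The terms $i\neq j$ total $O(\varpi)$, so $\sum_i(\alpha_i\beta_i)^\xi\geq1-O(\varpi)$. Hence there is $k=k_p$ with $(\alpha_k\beta_k)^\tau\geq1-O(\varpi)$, and $\gamma:=\max(1-\alpha_k,1-\beta_k)\ll_\tau\varpi$.

Now $\mu_{kk}\leq1-\gamma/2$. The terms with exactly one index equal to $k$ total $O(\varpi\gamma^\xi)$, and those with neither total $O(\gamma^{2\xi})$. Since $\gamma$ is small, it follows that $\gamma\ll\varpi^{1/(1-\xi)}$. The terms with $i,j\neq k$ therefore total $O(p^{-2\xi\kappa/(1-\xi)})$, and $2\xi\kappa/(1-\xi)=(1+2\tau)(1-3\tau)/(1-2\tau)>1$.

Define $N$ by $v_p(N)=k_p$ for $p\notin\mathcal P$, and as the smaller of the two constant valuations for $p\in\mathcal P$. For large $p_0$, at least half of $\omega(V\times W)$ comes from pairs in which, at each $p\notin\mathcal P$, one member has valuation $k_p$. Such pairs satisfy $N\mid\lcm(q,r)$ and fit $(N,u,u')$.

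For a given ratio $\delta/\delta'$, the condition $t_{\mathcal B}\asymp t$ means that each of $(A,\delta)$ and $(A',\delta')$ determines the other up to $O(1)$ choices. We may therefore sum \eqref{box} over the boxes by Cauchy--Schwarz, and then sum over $\Delta$. Since $1-\xi-\kappa=\tau/2$, the lemma follows.
\end{proof}

Write $\ell(q,r)=\sum1/p$, summed over the primes $p>D(q,r)$ dividing $qr/\gcd(q,r)^2$.

\begin{cor}\label{large}
We have
\[
\sum_{D(q,r)>M^{-3}}m(q,r)\ll M^{1.1},\qquad
\sum_{D(q,r)>M^{1/2},\ \ell(q,r)>5}\psi(q)\psi(r)\ll1 .
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{frame} with $\tau=\frac1{100}$ and $\omega=m$ on the relevant pairs, and sum over dyadic $t$. The first bound needs only $\vartheta\ll1$.

For the second, note that $qr/\gcd(q,r)^2=uu'aa'bb'$. So one of $uu',a,a',b,b'$ has prime factors $p>t$ with $\sum1/p>1$, and in particular has more than $t$ prime factors. If it is $uu'$, then $uu'\geq2^t$. The number of such $a\leq A$ is at most $e^{-t}\sum_{a\leq A}\prod_{p\mid a,\,p>t}(1+2t/p)\ll Ae^{-t}$. The sum of $1/b$ over such $b\mid N$ is at most $2^{-t}(\sum_{b\mid N}1/b)^2$. Thus either $uu'\geq2^t$, or $\vartheta\ll e^\sigma2^{-t}$ in every box. The range $t<D\leq2t$ therefore contributes $\ll tM^22^{-\tau t/2}$, where $t\geq M^{1/2}$.
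\end{proof}

\subsection{The overlap estimate}

The next lemma is a variant of the estimates in~\cite{PV} and \cite[Lemma~2.1]{HR}, with two excluded classes and a cruder error term.

\begin{lem}\label{overlap}
If $R_q,R_r$ are sifted sets and $D=D(q,r)\geq1$, then
\[
\lambda(R_q\cap R_r)\ll\lambda(R_q)\lambda(R_r)e^{2\ell(q,r)}+e^{O(\sigma)}\psi(q)\psi(r)D^{-1/2}.
\]
\end{lem}

\begin{proof}
Write $q=gd$ and $r=gj$ with $g=\gcd(q,r)$. Intervals with indices $i,i'$ can meet only if $c=ij-i'd$ lies, modulo $\lcm(q,r)$, in a fixed interval of length $4D$. Each $c$ comes from $g$ pairs $(i,i')$. By the Chinese remainder theorem, the proportion of these that survive is a product of local factors. Let $\theta_p,\theta'_p$ be the proportions of classes modulo $p$ kept by $R_q,R_r$.

If $p\mid d$, the factor is $\theta'_p$ when $c$ avoids $p(1-\theta_p)$ given classes, and $0$ otherwise. The case $p\mid j$ is symmetric. If $p\mid g$ and $p\nmid dj$, the factor is at most $\theta_p\theta'_p$, except for at most four classes of $c$, where it is at most $\theta_p\theta_p'(1+6/p)$.

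Expand the product of the terms $1+6/p$ as a sum over smooth squarefree $n$ coprime to $dj$. If $n$ has $k$ prime factors, it has coefficient $6^k/n$ and confines $c$ to $4^k$ classes modulo $n$. For $n\leq\sqrt D$, the upper bound sieve \cite[Theorem~2.2]{HRi} shows that each class contains $\ll(D/n)\prod_{p\mid dj,\,p\leq D}\theta_p\theta'_p$ surviving values of $c$, counted with their local factors at the primes $p\mid dj$. Since $\sum24^k/n^2$ converges, multiplying by $2m(q,r)$ gives the first term. For $n>\sqrt D$ each class contains $O(\sqrt D)$ values, and $\sum24^k/n=e^{O(\sigma)}$. This gives the second term.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the sets of Proposition~\ref{key}. Remove from $E_q$ the indices forbidden at primes $p>z$. This is a proportion $O(\log Q/z)$ of $A_q$, so the loss is negligible. Put $S=\sum_{\cQ_1}\lambda(E_q)\gg Me^{-7\sigma}$.

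We claim that $\sum_{q,r\in\cQ_1}\lambda(E_q\cap E_r)\ll S^2$. Pairs with $D\leq M^{-3}$ contribute $M^{1+o(1)}$. By \eqref{triv} and Corollary~\ref{large}, pairs with $M^{-3}<D\leq M^{1/2}$ contribute $O(M^{1.6})$, and pairs with $D>M^{1/2}$ and $\ell(q,r)>5$ contribute $O(1)$. By Lemma~\ref{overlap}, the remaining pairs contribute $O(S^2+e^{O(\sigma)}M^{7/4})$. This proves the claim.

Thus the functions $F_\sigma=S^{-1}\sum_{\cQ_1}\one_{E_q}$ are bounded in $L^2$. For a fixed interval $I$, inclusion--exclusion counts the indices of $R_q$ in $I$ with error $q^{o(1)}$. So $\lambda(R_q\cap I)\sim\lambda(I)\lambda(R_q)$ uniformly, and $\int_IF_\sigma\to\lambda(I)$. Hence $F_\sigma\to1$ weakly in $L^2$. It follows that a set on which $F_\sigma$ vanishes for all $\sigma\geq\sigma_0$ is null, which proves the theorem.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:key}

Write $\Q/\Z=\mathfrak S\oplus\mathfrak R$, where $\mathfrak S$ and $\mathfrak R$ consist of the elements of smooth and of rough order.

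\subsection{Choosing the excluded classes}

\begin{lem}\label{choose}
Let $\mathcal N$ be a finite set of smooth integers. For $n\in\mathcal N$, let $\{\gamma_n+i/n: i\bmod n\}$ be a coset in $\mathfrak S$, with a forbidden class of $i$ modulo each odd prime $p\mid n$. Then there are functions $f_n:\mathfrak S\to[0,\infty)$, supported on these cosets and of mean $1$ there, such that
\[
\sum_{n\in\mathcal N}f_n\leq T_1=\exp\big(O(\sigma^{3+\eps/2})\big)
\]
everywhere. Moreover, the probability measure with density $f_n$ is within $o(1)$ in total variation, uniformly, of a mixture of uniform measures on sifted subsets of the coset.
\end{lem}

\begin{proof}
Write the $p$-component of an element of $\mathfrak S$ as $\sum_{l\geq1}x_{p,l}p^{-l}$ with digits $0\leq x_{p,l}<p$. Order the finitely many relevant positions $\iota=(p,l)$ lexicographically. In the coset of $n$, the positions with $l\leq v_p(n)$ are \emph{free} and the others are \emph{fixed}. The digit at $(p,v_p(n))$ corresponds bijectively to $i\bmod p$. Different $n$ have different patterns of free positions.

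Let $k=\lceil\sigma^{2+\eps/2}\rceil$, and let $X$ be an array of digits with $k$ rows and a column $X_\iota$ for each position. We go through the columns in order, starting with every $n$ alive. If $\iota$ is fixed for $n$, then $n$ survives provided that $X_\iota$ contains its digit. If $\iota$ is free for $n$, a \emph{rival} of $n$ is an element that is alive before this step, has $\iota$ fixed, and has the same pattern as $n$ at all later positions. In this case $n$ survives provided that $X_\iota$ does not contain the digit of a rival.

By induction, the survivors of each step have distinct patterns at the later positions. So there is at most one rival, and at most one final survivor. Also, $n$ can have a rival only at the positions $(p,v_p(n))$.

For given $n$, generate $X$ at random as follows. In a fixed column, the first entry is the digit of $n$ and the others are independent and uniform. The free columns are then generated in order. Given the earlier columns $X_{<\iota}$, the entries of $X_\iota$ are independent with law $\rho_\iota$, the uniform law on the digits that are neither forbidden nor the digit of the rival. Then $n$ is always the final survivor.

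Compare this with the law in which the first row is uniform on the coset and the other rows are uniform and independent. The relative density is at most $\prod_{p\leq z}(p/\max(1,p-2))^k=:T_1$. Let $f_n$ be the density of the first row. Then $f_n(x)$ is at most $T_1$ times the probability that $n$ is the final survivor when the first row is $x$ and the others are uniform. Hence $\sum f_n\leq T_1$.

For the last assertion, condition on the fixed columns, and let $X^1,\dots,X^k$ be the rows restricted to the free columns. The law of the array is invariant under permuting the entries within any one column. Let $\df$ denote the maximal possible entropy minus the entropy, and put
\[
a_i=\df(X^{i+1}\mid X^{\leq i}),\qquad b_i=\sum_\iota\df(X^{i+1}_\iota\mid X^{\leq i}).
\]
The $a_i$ are non-decreasing with sum $O(k\sigma)$, so $a_i\ll\sigma$ for $i\leq k/2$. By the chain rule, and by swapping two entries of the column $\iota$,
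\[
b_i\leq a_i=\sum_\iota\df(X^{i+2}_\iota\mid X^{\leq i},X^{i+1}_{<\iota})\leq b_{i+1}.
\]
So there is $i\leq\sigma^{1+\eps/4}$ with $a_i-b_i=o(1)$. Fix this $i$.

The entries of $X_\iota$ are independent given $X_{<\iota}$, so the mutual informations satisfy
\[
\sum_{j\leq k}\sum_\iota I(X^j_\iota;X^{\leq i}\mid X_{<\iota})\leq I(X;X^{\leq i})\leq i\log n .
\]
Each $j\leq i$ contributes $\log n-O(\sigma)$, and all $j>i$ contribute the same amount $J$. Hence $J\ll i\sigma/k=o(1)$.

Let $\pi=\prod_\iota\mathbb E(\rho_\iota\mid X^{\leq i})$. This product measure is a mixture of uniform measures on sifted sets. The mean relative entropy of the law of $X^{i+1}$ given $X^{\leq i}$, with respect to the product of its marginals, is $a_i-b_i$. By joint convexity, the mean relative entropies of these marginals with respect to the factors of $\pi$ sum to at most $J$. So the mean relative entropy with respect to $\pi$ is at most $a_i-b_i+J=o(1)$. Pinsker's inequality finishes the proof, since $X^1$ and $X^{i+1}$ have the same law.
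\end{proof}

\subsection{Levels and cells}

Put
\[
\dist(q,r)=\sum_{p\leq z}|v_p(q)-v_p(r)|,\qquad H(q,r)=\big(qr/\gcd(q,r)^2\big)^\sharp .
\]
The \emph{level} of $q\in\cQ$ is the least $L\in\{\sigma^4,2\sigma^4,4\sigma^4,\dots\}$ such that
\begin{equation}\label{level}
\sum_{r\in\cQ}\psi(r)L^{-\dist(q,r)}\geq e^{-L}.
\end{equation}
The term $r=q$ shows that $L\ll\log Q$. So for some $L$ the set $\cQ_0$ of elements of level $L$ has mass $\gg Me^{-\sigma}$. Fix this $L$, note that $M\leq e^L$, and put
\[
U=L/\log L,\qquad \Lambda=L^{4/5}.
\]
If $L>\sigma^4$, then \eqref{level} fails for $L/2$. Hence
\begin{equation}\label{gap}
\psi\big(\{r\in\cQ:\dist(q,r)\leq U/6\}\big)\leq e^{-L/3}\qquad(q\in\cQ_0,\ L>\sigma^4).
\end{equation}
In the other direction, \eqref{level} gives a bound for GCD sums, in which $L$ plays the part of the logarithm of the number of terms; compare~\cite{BS}.

\begin{lem}\label{gal}
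Let $0<\theta\leq1/\log L$ and $h\geq\theta^2\sqrt L$. Suppose that $0\leq\kappa_p\leq0.96$ and $\kappa_p^2\leq2h/p$. Then the matrix with entries $\prod_{p\leq z}\kappa_p^{|v_p(n)-v_p(n')|}$, indexed by the smooth parts of the elements of $\cQ_0$, has norm at most
\[
\exp\Big(O\Big(\theta L+\frac{h\sigma}{\theta\log L}\Big)\Big).
\]
\end{lem}

\begin{proof}
For a probability vector $(\alpha_j)_{j\in\Z}$ let $x_i=\sum_j\alpha_jL^{-|i-j|}$. Let $K_p$ be the supremum, over all such vectors, of the norm of the matrix $\big(\kappa_p^{|i-j|}(x_ix_j)^{\theta/2}\big)$.

Suppose that $\pi$ is a measure on valuation vectors, of total mass $|\pi|$, with $\int L^{-\dist(n,r)}d\pi(r)\geq1$ for every index $n$. We claim that the norm is at most $|\pi|^\theta\prod K_p$. This is clear if there are no primes. Otherwise pick a prime $p$, and let $\alpha$ be the distribution of $v_p$ under $\pi/|\pi|$. The indices with $v_p=i$ satisfy the hypothesis on the other primes with a measure of mass $|\pi|x_i$. The kernel on the other primes is positive semidefinite, so Cauchy--Schwarz and induction prove the claim. By \eqref{level} we may take $|\pi|=Me^L\leq e^{2L}$.

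Always $K_p\leq1+O(\kappa_p)$. Let $p_1=C_0h/\theta^2\geq\sqrt L$, with $C_0$ a large constant. The primes $p\leq p_1$ contribute $O(\sqrt{hp_1}/\log p_1)=O(h/(\theta\log L))$ to $\sum\log K_p$.

Let $p>p_1$, so that $\kappa_p/\theta$ is small. Translate so that $\alpha_0=1-\alpha$ is the largest entry. Then $x_0^\theta\leq1-\theta\alpha/2$. For $i\neq0$ we have $x_i\leq x_*:=\min(\alpha,\frac12)+1/L$, and so $x_i^\theta\leq1-2\gamma$ with $\gamma=\frac\theta4\log(1/x_*)\gg\theta$. On a vector $(v_0,v')$ the quadratic form is at most
\begin{multline*}
\Big(1-\frac{\theta\alpha}2\Big)v_0^2+\big(1-2\gamma+O(\kappa_p)\big)|v'|^2+O(\kappa_p)|v_0||v'|\\
\leq\Big(1-\frac{\theta\alpha}2+O\Big(\frac{\kappa_p^2}\gamma\Big)\Big)v_0^2+|v'|^2 .
\end{multline*}
The last bracket exceeds $1$ only if $\alpha\ll\kappa_p^2/\theta^2$, and then $\gamma\gg\theta\min(\log(ep/p_1),\log L)$. Hence the primes $p>p_1$ contribute
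\[
\ll\frac h\theta\sum_{p_1<p\leq z}\frac1p\Big(\frac1{\log(ep/p_1)}+\frac1{\log L}\Big)\ll\frac h\theta\Big(\frac{\log\log p_1}{\log p_1}+\frac\sigma{\log L}\Big)\ll\frac{h\sigma}{\theta\log L}.\qedhere
\]
\end{proof}

Let $M_k$ be the mass of the elements of $\cQ_0$ with rough part $k$. By Cauchy--Schwarz and \eqref{basic},
\[
\sum_{k,k'}\frac{\sqrt{M_kM_{k'}}}{H(k,k')^{1/2+\eta}}\leq\sum_g\Big(\sum_d\frac{\sqrt{M_{gd}}}{d^{1/2+\eta}}\Big)^2\leq\zeta(1+\eta)\sum_{g,d}\frac{M_{gd}}{d^{\eta}}\ll e^{2\sigma}M.
\]
Combining this with Lemma~\ref{gal} for $h=1$, $\theta=\sqrt{\sigma/L}$ and $\kappa_p=1.1/\sqrt p$, we get
\begin{equation}\label{gcdsum}
\sum_{q,r\in\cQ_0}\gcd(q,r)\sqrt{\delta_q\delta_r}\;\frac{1.1^{\dist(q,r)}}{H(q,r)^{\eta}}\leq M\exp\big(O(\sqrt{\sigma L})\big),\qquad\text{where }\sqrt{\sigma L}\leq L^{5/8}.
\end{equation}

We next divide most of $\cQ_0$ into separated parts by growing balls, as in~\cite{LR}. By \eqref{level}, the ball of radius $L$ about any $q\in\cQ_0$ has mass at least $e^{-L}/2$ in $\cQ$. So a maximal subset of $\cQ_0$ with mutual distances exceeding $2L$ has at most $e^{3L}$ points.

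As long as the remaining mass of $\cQ_0$ is at least $1$, one of these points has remaining mass at least $e^{-3L}$ within distance $2L$. Increase the radius in steps of $L$ until one step at most doubles this mass; this takes at most $6L$ steps. Declare the remaining elements of the inner ball a \emph{part}, and remove the outer ball. In this way we obtain at most $e^{3L}$ parts, at mutual distances greater than $L$ and of total mass $\gg\psi(\cQ_0)$. Each lies within distance $L^3$ of a smooth integer $N$, its \emph{centre}.

Finally, sort the elements by the integer part of $(\log\delta_q)/\Lambda$, and keep either the even or the odd values, whichever have more mass. This defines $\cQ_1$. A \emph{cell} consists of the elements of one part with one such value. For $q,r$ in a part with centre $N$ put
\[
q^+=q/\gcd(q,N),\qquad H^+(q,r)=q^+r^+/\gcd(q^+,r^+)^2 .
\]
Note that $\log H^+$ satisfies the triangle inequality.

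\subsection{Removing the distant pairs}

In this subsection a \emph{pair} means $(q,r)\in\cQ_1^2$ with $q\neq r$ and $D(q,r)\leq M^{-3}$. For these, $\lambda(A_q\cap A_r)\ll m(q,r)$. The sum of $m(q,r)$ is negligible over each of the following sets of pairs:
\begin{itemize}
\item those with $\dist>L^{3/4}+11\eta\log H$, by \eqref{gcdsum};
\item those with $H<e^\Lambda$ and $\max(\delta_q/\delta_r,\delta_r/\delta_q)\geq e^\Lambda$, by \eqref{gcdsum};
\item if $L>\sigma^4$, those with $\dist\leq U/6$ and $D>e^{-L/10}$, by \eqref{gap}.
\end{itemize}
We ignore these from now on. Every other pair with $H<e^\Lambda$ has $\dist\leq\Lambda$ and lies in one cell. Call such a pair \emph{near} if either $L=\sigma^4$ or $H^+\leq e^\Lambda$. Call all remaining pairs \emph{distant}.

\begin{lem}\label{distant}
One can delete sets of negligible total measure from the $A_q$ so that no distant pair overlaps.
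\end{lem}

\begin{proof}
For each $x$, choose a maximal matching, by a fixed rule, in the graph of distant pairs on $\{q:x\in A_q\}$. Delete $x$ from $A_q$ for every matched $q$. Let $\omega(q,r)\ll m(q,r)$ be the measure of the set of $x$ at which $q$ is matched with $r$. We must show that $\omega(\cQ^2)$ is negligible.

We first claim that, for an absolute constant $0<c\leq\frac12$, every box of every frame has density
\begin{equation}\label{saving}
\vartheta\ll\Big(t_{\mathcal B}+\frac{uu'\Delta}{\max(A,A')}\Big)^c .
\end{equation}
By symmetry assume $A'\geq A$. Let $x\in A_q\cap A_r$ have indices $i,i'$, and put $X=Nuu'x$, $y=bu'qc_q$ and $y'=b'urc_r$. With suitable real lifts,
\[
aX=y+bu'i+O(t_{\mathcal B}/A'),\qquad a'X=y'+b'ui'+O(t_{\mathcal B}/A).
\]
So $a'y-ay'$ is within $O(t_{\mathcal B})$ of an integer $c(q,r)\equiv-a'bu'i\pmod a$.

Take $G\asymp e^\sigma$ with $G\geq\sum_{b\mid N}1/b$. Apply Lemma~\ref{incidence}, giving the row $q$ measure $1/(bAG)$ and the column $r$ measure $1/(b'A'G)$. As the weight take a small constant times $\omega(q,r)bb'/(\min(\delta,\delta')N)$, whose integral is $\rho\asymp\vartheta$. For fixed $q$, the class $c(q,r)/a'\bmod a$ determines $i\bmod a$, and so confines $x$ to a set of measure $2\psi(q)/a\leq2\delta uN/b$. At each $x$, the element $q$ is matched at most once. Hence each such class carries weighted column measure $O(u\Delta/A')$. The lemma then gives $\rho^C\ll t_{\mathcal B}+u\Delta/A'$, which is \eqref{saving}.

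\emph{Case 1: pairs with $H\geq D^{-100}$.} Apply Lemma~\ref{frame} with $\tau=c/100$ to those with $t<D\leq2t$. Suppose that $uu'<t^{-10}$. In a box with $AA'\geq t^{-80}$, \eqref{saving} gives $\vartheta\ll t^c\Delta^{1/2}$. In any other box our pairs have $(bb')^\sharp\gg t^{-10}$. By \eqref{basic}, the sum of $1/b$ over $b\mid N$ with $b^\sharp\geq Y$ is $O(e^\sigma Y^{-1/2})$, so such a box has $\vartheta\ll t$. Whether or not $uu'<t^{-10}$, the total weight is therefore $\ll e^\sigma M^{1+2\tau}t^{3\tau}$. The sum over dyadic $t\leq M^{-3}$ is negligible.

\emph{Case 2: the other distant pairs.} Restrict to $Y\leq\max(H,e^\Lambda)<2Y$, where $Y\geq e^\Lambda$. Then $D\leq Y^{-1/100}$. Indeed, if $H<e^\Lambda$, then $L>\sigma^4$ and $D\leq e^{-L/10}$.

Let $N$ be the centre of the part of $q$, and define $N'$ by taking the median of $v_p(q),v_p(r),v_p(N)$ at each prime. The pair fits the frame $(N',1,1)$. Here $aa'\geq H$, and $aa'=H^+$ if $q,r$ lie in one part. So $aa'\geq Y$ in every case.

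Each $q$, and each $r$, occurs with only $Y^{o(1)}$ values of $N'$. To see this, note that $\dist(q,r)\leq n:=L^{3/4}+11\eta\log2Y$. If $q$ and $r$ can lie in different parts, then $n>L$, and the number of centres is at most $e^{3L}=Y^{o(1)}$. Given $N$, the smooth part of $N'$ is reached from that of $q$, or of $r$, by at most $n$ unit steps towards $N$. This leaves at most $(L^3+n+1)^n$ choices, which is $Y^{o(1)}$ because $L^{3/4}\log L=o(\Lambda)$ and $\eta\log\log Q=o(1)$. There are $O(Y^\eta)$ choices for the rough part, by \eqref{basic}.

Now use \eqref{box} with $\tau=0$, together with \eqref{saving}. The weight of a box is at most a constant times
\[
e^\sigma\big(t_{\mathcal B}+1/\max(A,A')\big)^{c/2}\Delta^{-1/4}
\]
times the geometric mean of the masses of the $q$ and the $r$ occurring in it. Here $t_{\mathcal B}\ll Y^{-1/100}$ and $\max(A,A')\geq Y^{1/2}$. For fixed $(A,\delta)$, the sum of the displayed factor over $(A',\delta')$ is $O(e^\sigma Y^{-c/200})$, and likewise with the roles exchanged. Schur's test within each frame, and Cauchy--Schwarz over the frames, bound the total weight by $e^\sigma Y^{-c/200+o(1)}M$. The sum over dyadic $Y\geq e^\Lambda$ is negligible.
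\end{proof}

\subsection{Local coordinates}

\begin{lem}\label{local}
Suppose that $L>\sigma^4$. There are $T=M^{o(1)}$, sifted sets $R_q$, and sets $B_q\subset A_q$ invariant under $C_{q^\sharp}$, with the following properties.
\begin{enumerate}
\item[(i)] $\sum_{\cQ_1}\lambda(R_q\setminus B_q)=o\big(\sum_{\cQ_1}\lambda(R_q)\big)$.
\item[(ii)] Let $V$ be a subset of a cell whose elements have the same rough part $k$ and satisfy $\dist\leq4\Lambda$ and $H^+\leq e^{4\Lambda}$ pairwise. Then, for all $x$ and all $1\leq J\leq e^{3\Lambda}$,
\[
\#\{(r,\beta)\in V\times\mathfrak R/C_k:\ \ord(k\beta)\leq J,\ x+\beta\in B_r\}\leq TJ^{1/50}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Throughout, $q,r,s$ lie in one cell and have the same rough part $k$. Sums over $q$ run over all of $\cQ_1$. Let $\delta$ be the largest radius in the cell, so that $\delta\leq e^\Lambda\delta_q$. Put $d(q,s)=q/\gcd(q,s)$, $h=U/\sigma^3$ and $R=U/10^4$. Define completely multiplicative functions $w$ and $\chi$ by
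\[
w(p)=\min(3/4,h/p),\quad\chi(p)=\sqrt{pw(p)}\quad(p\leq z),\qquad w(p)=p^{-1/100},\quad\chi(p)=1\quad(p>z).
\]
Considering $p\leq L^2$ and $p>L^2$ separately shows that $w(n)\leq n^{-1/(7\log L)}$.

\emph{Step 1: links.} A \emph{link} from $q$ to $s$ is a decomposition $c_q-c_s=\gamma+\rho$ in $\R/\Z$ with $\gamma\in\Q/\Z$ and $\rho\in\R$. Its \emph{size} is $\kappa(1+|\rho|/\delta)$, where $\kappa=\ord(\lcm(q,s)\gamma)$. Call $q,s$ \emph{compatible} if $\delta\lcm(q,s)\leq e^{-L/10}$.

A compatible pair has at most one link of size at most $e^{L/50}$. Indeed, the difference of two values of $\gamma$ has order at most $e^{L/25}\lcm(q,s)$ and lies within $2\delta e^{L/50}$ of $0$, so it vanishes. We denote the data of this link by $\gamma_{qs},\rho_{qs},\kappa_{qs}$.

Let $\cS(q)$ be the set of $s$ compatible with $q$ that have $\dist(q,s)\leq R$ and a link of size at most $e^{L/200}$. Define $\cS^*(q)$ in the same way, with $2R$ and $e^{L/50}$. Put
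\[
P(q,s)=\frac{\chi(s)\,w(d(q,s)\kappa_{qs})}{1+|\rho_{qs}|/\delta},\qquad Z(q)=\sum_{s\in\cS(q)}P(q,s),\qquad Z^*(q)=\sum_{s\in\cS^*(q)}P(q,s).
\]
By \eqref{gap} we have $q\in\cS(q)$, so $Z(q)\geq\chi(q)$. With $d=d(q,s)$ and $j=d(s,q)$,
\begin{equation}\label{symm}
\frac{\chi(s)w(d)}{\chi(q)}=\frac{\chi(dj)}d=\sqrt{\frac sq\,w(dj)} .
\end{equation}
Lemma~\ref{gal}, with $\theta=1/(\sigma\log L)$ and $\kappa_p=1.1\sqrt{w(p)}$, therefore gives
\[
\sum_{q,s}\psi(q)\frac{\chi(s)w(d(q,s))}{\chi(q)}\,1.1^{\dist(q,s)}\leq Me^{\Lambda+O(U/\sigma)}=Me^{o(U)}.
\]
If $s\in\cS^*(q)\setminus\cS(q)$, then one of $1.1^{-\dist(q,s)}$ and $w(\kappa_{qs})/(1+|\rho_{qs}|/\delta)$ is at most $e^{-U/10^6}$. Hence $Z^*(q)\leq2Z(q)$, except for a set of $q$ of negligible mass. For these exceptional $q$ we put $B_q=\emptyset$.

\emph{Step 2: the weights.} For $x\in A_q$ with index $i$, and $s\in\cS^*(q)$, define the coordinate $\gamma_{qs}(x)=\gamma_{qs}+i/q$. For each $s$, apply Lemma~\ref{choose} to the $\mathfrak S$-components of the cosets $\gamma_{rs}+C_r$, over all $r$ with $s\in\cS(r)$. These $r$ have distinct smooth parts. Let $f_{rs}(x)$ be the value of the resulting function at the $\mathfrak S$-component of $\gamma_{rs}(x)$, and let it be $0$ outside $A_r$. Put
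\[
\nu_r(s)=\frac{P(r,s)}{Z(r)},\qquad f_r=\sum_{s\in\cS(r)}\nu_r(s)f_{rs}.
\]
The probability measure on $A_r$ with density $f_r$ gives mass at most $1/\sigma$ to $\{f_r<1/\sigma\}$. It is also within $o(1)$ of a mixture of uniform measures on sifted sets. So we can choose a sifted set $R_r$ such that $f_r\geq1/\sigma$ on a proportion $1-o(1)$ of it.

For $x\in A_q$ put
\[
Z_q(x)=\sum_{s\in\cS^*(q)}\frac{\chi(s)\,w(\ord(s\gamma_{qs}(x)))}{1+|\rho_{qs}|/\delta}.
\]
As $x$ varies, $s\gamma_{qs}(x)$ is uniform on a coset of $C_d$, where $d=d(q,s)$, and its order divides $d\kappa_{qs}$. At a prime $p\mid\kappa_{qs}$ this order has the full valuation $v_p(d\kappa_{qs})$. At any other $p\mid d$ it falls short by $l$ with probability at most $p^{-l}$, independently for different $p$. So the mean of the $s$-term is at most $P(q,s)$ times
\[
\prod_{p\mid d}\sum_{l\geq0}(pw(p))^{-l}\leq\prod_{p\mid d}\Big(1+\frac4p+\frac3h\Big)\leq e^{O(\sigma+R/h)}=e^{O(\sigma^3)}.
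\]
By Markov's inequality there is a constant $C_1$ such that, outside sets of negligible total measure,
\begin{equation}\label{Zx}
Z_q(x)\leq e^{C_1\sigma^3}Z(q).
\end{equation}

\emph{Step 3: changing the link.} Call $(r,\beta)$ a \emph{neighbour} of $q$ if $\dist(q,r)\leq4\Lambda$, $H^+(q,r)\leq e^{4\Lambda}$, $\beta\in\mathfrak R/C_k$ and $\ord(k\beta)\leq e^{6\Lambda}$. For $s\in\cS(r)$ put
\[
n'=\frac{\lcm(q,r,s)}{\lcm(q,s)},\qquad n''=\frac{\gcd(q,s)}{\gcd(q,r,s)},\qquad\text{so that}\quad d(q,r)d(r,s)=d(q,s)n'n''.
\]
Call $s$ \emph{bad} for $(q,r)$ if $q,s$ are not compatible or if $n'>e^{L/100}$. Let
\[
\mathrm{Err}_q(x)=\sum_{(r,\beta)}\one_{A_r}(x+\beta)\,\nu_r(\{s\text{ bad}\}),
\]
where the sum is over the neighbours of $q$. We claim that $\sum_q\int_{A_q}\mathrm{Err}_q$ is negligible.

There are $e^{o(L)}$ values of $\beta$, and we apply \eqref{triv}. The terms $\psi(q)\psi(r)$ total at most $Me^{-L/3+o(L)}$, by \eqref{gap}. By \eqref{symm}, $\nu_r(s)\leq h^{R/2}/d(r,s)$, and so
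\[
m(q,r)\nu_r(s)\leq e^{L/10^4}\,\frac{\delta\gcd(q,s)}{n'n''}.
\]
Given $q,s,n',n''$, there are at most $2^{\dist(q,s)}=e^{o(L)}$ choices of $r$. The sums of $1/n'$ and of $1/n''$ over smooth integers are $e^{O(\sigma)}$.

If $q,s$ are not compatible, then $\delta\gcd(q,s)\leq e^{L/10+2\Lambda}\psi(q)\psi(s)$. Since $\dist(q,s)\leq2R$, these terms total at most $Me^{-L/5}$, by \eqref{gap}. For the other bad terms, note that $n'$ divides $d(r,q)$. So it is the product of an integer at most $e^{4\Lambda}$ and a divisor of $N/\gcd(N,q)$ with at most $4\Lambda$ prime factors. For given $q$ this leaves at most $e^{4\Lambda}(L^3+1)^{4\Lambda}=e^{o(L)}$ values of $n'$. Also $\sum_{q,s}\delta\gcd(q,s)\leq Me^{o(L)}$, by \eqref{gcdsum}. So the terms with $n'>e^{L/100}$ total at most $Me^{-L/200}$. This proves the claim.

For non-exceptional $q$, let $B_q$ be the set of $x\in A_q$ at which $f_q(x)\geq1/\sigma$, $\mathrm{Err}_q(x)\leq1$ and \eqref{Zx} holds. These conditions are invariant under $C_k$, and (i) follows.

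\emph{Step 4: the multiplicity.} Let $x\in B_q$. Let $(r,\beta)$ be a neighbour of $q$ with $x+\beta\in A_r$, and let $s\in\cS(r)$ not be bad. If $i$ is the index of $x$, there is a link from $q$ to $s$ with
\[
\gamma=\gamma_{rs}(x+\beta)-\beta-i/q,\qquad|\rho-\rho_{rs}|\leq2\delta .
\]
Its size is at most $3n'\ord(k\beta)e^{L/200}\leq e^{L/50}$. Hence $s\in\cS^*(q)$, and by uniqueness
\begin{equation}\label{coord}
\gamma_{qs}(x)=\gamma_{rs}(x+\beta)-\beta .
\end{equation}

This has two consequences. First, $\ord(s\gamma_{qs}(x))$ divides $d(r,s)\kappa_{rs}\ord(k\beta)$. So $\ord(k\beta)^{-1/100}P(r,s)$ is at most three times the $s$-term of $Z_q(x)$. Second, for fixed $s$, the $\mathfrak S$-component of $\gamma_{rs}(x+\beta)$ does not depend on $(r,\beta)$, and $r$ determines $\beta$ modulo $C_k$. So the sum of $f_{rs}(x+\beta)$ over these neighbours is at most $T_1$. For bad $s$ we use $f_{rs}\leq T_1$. Together these give
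\[
\sum_{(r,\beta):\,Z(r)\geq Z(q)}\frac{f_r(x+\beta)}{\ord(k\beta)^{1/100}}\leq3T_1\frac{Z_q(x)}{Z(q)}+T_1\mathrm{Err}_q(x)\leq4T_1e^{C_1\sigma^3}.
\]
To prove (ii), choose $(q,\beta_0)$ in the set being counted with $Z(q)$ minimal, and apply this at $x+\beta_0$. Since $\ord(k(\beta-\beta_0))\leq J^2$, we may take $T=4\sigma T_1e^{C_1\sigma^3}$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma~\ref{distant}, only the near pairs remain. If $L=\sigma^4$, they have $H<e^\Lambda<z$, so $H=1$. By \eqref{gcdsum} they then contribute at most $M\exp(O(\sigma^{5/2}))=M^{1+o(1)}$, for any choice of sifted sets.

Now let $L>\sigma^4$, and take the sets of Lemma~\ref{local}. By (ii) with $J=1$, the near pairs with $q^\sharp=r^\sharp$ satisfy $\sum\lambda(B_q\cap B_r)\ll TM$. We show that the overlaps of all other near pairs can be deleted at negligible cost.

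Let $z/2\leq J\leq e^\Lambda$. For $q^\sharp=gd$ with $J<d\leq2J$, let $X_{q,g}$ be the set of $x\in B_q$ that lie in some $B_r$, where $(q,r)$ is near, $r^\sharp=gj$, $j<d$ and $\gcd(j,d)=1$. This set is invariant under $C_g$. Put
\[
\Sigma_1=\sum_{q,g}\lambda(X_{q,g}),\qquad\Sigma_2=\sum_{q,g}\ \sum_{\beta\in C_{gd}/C_g}\lambda\big(X_{q,g}\cap(X_{q,g}-\beta)\big).
\]
By \eqref{basic}, each denominator occurs with $O(J^\eta)$ values of $g$. Cauchy--Schwarz over the cosets of $C_{gd}$ in $A_q$ therefore gives $\Sigma_1^2\ll J^{\eta-1}M\Sigma_2$. The terms of $\Sigma_2$ with $\ord(g\beta)\leq\sqrt J$ total $O(J^{1/2+2\eta}M)$.

In any other term we have $x\in B_r$ and $x+\beta\in B_{r'}$, where $r^\sharp=gj$ and $r'^\sharp=gj'$. By symmetry we may assume $j'\leq j$. Fix $g$, $r$ and $x_0\in B_r$. We count the quadruples $(q,r',\beta_0,\beta)$ of this kind for which $x=x_0+\beta_0$ with $\beta_0\in C_{gj}/C_g$.

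There are at most $j$ values of $j'$. For each, (ii) leaves $O(TJ^{1/25})$ choices of $r'$ and of $\beta_0+\beta$ modulo $C_{gj'}$. Since $\gcd(jj',d)=1$, these choices determine $\ord(g\beta)=\ord(gjj'(\beta_0+\beta))$. This is a divisor of $d$ exceeding $\sqrt J$, so there are $O(\sqrt J)$ choices of $d$. For each, (ii) leaves $O(TJ^{1/25})$ choices of $q$ and of $\beta_0$ modulo $C_{gd}$. By coprimality, $\beta_0$ and $\beta$ are now determined modulo $C_g$.

The count is thus $O(jT^2J^{1/2+2/25})$. Dividing by $j$, integrating over $x_0\in B_r$ and summing over $r$ and $g$ gives $\Sigma_2\ll T^2J^{3/5}M$. Hence $\Sigma_1\ll TJ^{-1/6}M$, and the sum over dyadic $J\geq z/2$ is negligible.

Let $E_q$ be $R_q\cap B_q$ with the sets $X_{q,g}$ and the sets of Lemma~\ref{distant} removed. Since $\sum_{\cQ_1}\lambda(R_q)\gg Me^{-7\sigma}$, negligible losses are acceptable, and the proposition follows.
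\end{proof}

\appendix

\section{The incidence estimate}\label{app}

The notation in this appendix is independent of the rest of the paper.

\begin{lem}\label{incidence}
There is an absolute constant $C$ with the following property. Let $\mu$ be a measure on a finite set of rows $i$, each carrying an integer $a_i\in[1,A]$ and a real $y_i$. Let $\mu'$ be a measure on a finite set of columns $k$, each carrying an integer $n_k\in[1,B]$ and a real $y'_k$. Suppose that $\mu(a_i=a)\leq1/A$ and $\mu'(n_k=n)\leq1/B$ for all $a,n$.

Let $\omega(i,k)\in[0,1]$ have integral $\rho\in(0,\frac12]$. Suppose that whenever $\omega(i,k)>0$, the integers $a_i,n_k$ are coprime and $n_ky_i-a_iy'_k$ is within $t$ of an integer $c(i,k)$. If $t\leq\rho^C$ and $B\geq\rho^{-C}$, then there are a row $i$ and an integer $\nu$ such that
\[
\int\omega(i,k)\,\one_{[c(i,k)\equiv\nu n_k\ (\mathrm{mod}\ a_i)]}\,d\mu'(k)\geq\rho^C .
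\]
\end{lem}

We use Vinogradov's lemma in the following form; see \cite[Lemma~3.2]{GT}. Let $0<\delta<\frac12$ and $\gamma\leq\delta/4$. If $\|n\theta\|\leq\gamma$ for at least $\delta N$ integers $n\in[1,N]$, then $\|s\theta\|\ll\gamma\delta^{-O(1)}/N$ for some positive integer $s\ll\delta^{-O(1)}$.

\begin{proof}
We show that a bounded multiple of $c(i,k)$ respects most linear relations among the $n_k$, and deduce that it is linear in $n_k$. Choose absolute constants $1/c_0,m,C_1,C_2,C$, each large in terms of the earlier ones, with $m$ an integer. Put $H=\lceil\rho^{-C_1}\rceil$ and $\zeta=H^{-C_2}$.

\emph{Step 1: relations.} A \emph{relation} consists of columns $k_1,\dots,k_\ell$, with $\ell\leq9m$, and integers $|h_l|\leq H$, not all zero, such that $\sum h_ln_{k_l}=0$. It is \emph{thin} if $\int\prod_l\omega(i,k_l)\,d\mu(i)<\zeta$.

For rows $i_0,i_1$ let $Y$ be the measure $\omega(i_0,k)\omega(i_1,k)\,d\mu'(k)$, and let $g=\gcd(a_{i_0},a_{i_1})$. By Cauchy--Schwarz, $Y$ has total mass $|Y|\geq\rho^2/2$ for a set of $(i_0,i_1)$ of measure at least $\rho^2/2$. The pairs with $g>8\rho^{-2}$ have measure at most $\rho^2/4$. For fixed coefficients, the $Y^\ell$-measure of the thin relations has integral at most $\zeta^2/B$ over $(i_0,i_1)$. So we can fix $i_0,i_1$ such that $|Y|\geq\rho^2/2$, $g\leq8\rho^{-2}$, and the thin relations, summed over all lengths and coefficients, have measure at most $\zeta/B$.

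Put $a=a_{i_0}$ and $c(k)=g\,c(i_0,k)\bmod a$. We claim that every relation in the support of $Y$ that is not thin satisfies
\begin{equation}\label{rel}
\textstyle\sum_lh_lc(k_l)\equiv0\pmod a .
\end{equation}
Let $\theta=\sum h_ly'_{k_l}$. Then $\|a_i\theta\|\leq9mHt$ for $i=i_0,i_1$, and also for at least $\zeta A$ values of $a_i$. By Vinogradov's lemma, $\theta=b/s+O(t\zeta^{-O(1)}/A)$, with $b/s$ reduced and $s\leq\zeta^{-O(1)}$. As $t$ is small, $s$ divides both $a_{i_0}$ and $a_{i_1}$, and the integer $\sum h_lc(i_0,k_l)$ equals $-ab/s$. Since $s\mid g$, this gives \eqref{rel}.

\emph{Step 2: filling a progression.} Choose an arithmetic progression $\mathcal P\subset[1,B]$, of length $P$ and difference $s_0$, that maximizes $Y(n_k\in\mathcal P)/\sqrt P$. Comparing with $[1,B]$ shows that $P/B\geq Y(n_k\in\mathcal P)\gg\rho^4$. So $s_0\ll\rho^{-4}$ and $P\geq H$. Under $Y$ conditioned on $\mathcal P$, each value of $n_k$ has probability $O(\rho^{-2}/P)$, and a subprogression of length $P'$ has probability at most $\sqrt{P'/P}$.

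Let $k,k'$ be independent with this law, let $u=(n_k-n_{k'})/s_0$, and let $h$ be uniform in $\{1,\dots,H\}$. Let $(S,\Gamma)$ be the sum of $m$ independent copies of $(hu,\,h(c(k)-c(k')))$. We claim that there are absolute constants $s_1\in\N$ and $c_1>0$ such that
\begin{equation}\label{fill}
\mathbb P(S=s_1v)\gg\frac1{HP}\qquad(v\in\Z,\ |v|\leq c_1HP).
\end{equation}

The function $F(\theta)=\mathbb Ee^{2\pi i\theta hu}$ satisfies $0\leq F\leq\mathbb E\min(1,1/(H\|\theta u\|))$ and $\int_0^1F\ll\rho^{-2}/P$. So the set where $F\leq H^{-c_0}$ contributes at most $1/(H^2P)$ to $\int F^m$. Elsewhere, $\|\theta u\|\leq H^{-1/2}$ with probability at least $H^{-c_0}/2$. Vinogradov's lemma then gives $\theta=b/s+\beta$, with $b/s$ reduced, $s\leq H^{1/10}$ and $|\beta|\leq H^{-2/5}/P$.

For such $\theta$ we have $\|\theta u\|\geq1/(2s)$ if $s\nmid u$, and $\|\theta u\|=|\beta u|$ if $s\mid u$. Moreover $\mathbb P(s\mid u,\ |u|\leq X)\ll\sqrt{X/(sP)}+P^{-1/2}$. Summing dyadically,
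\[
F(b/s+\beta)\ll\big(s(1+HP|\beta|)\big)^{-1/2}.
\]
Hence those $\theta$ with $s>K$ or $HP|\beta|>K$ contribute $O_m(1/(KHP))$ to $\int F^m$. On the other hand $\int F^m=\max_v\mathbb P(S=v)\gg_m1/(HP)$. Take $K$ to be a large constant, $s_1=K!$ and $c_1=1/(100Ks_1)$. On the remaining arcs $\cos(2\pi s_1v\theta)\geq\frac12$, so Fourier inversion gives \eqref{fill}.

\emph{Step 3: linearity.} Let $J=\lfloor c_1HP/6\rfloor\geq B$. For $|v|\leq6J$, choose $\Phi(v)$ independently with the law of $\Gamma$ given $S=s_1v$. Conditioning on $\mathcal P$ multiplies the measure of the thin relations by at most $H$. So by \eqref{rel} and \eqref{fill}, each of the identities
\begin{align}
\Phi(v_1)-\Phi(v_2)&=\Phi(v_3)-\Phi(v_4)&&(v_1-v_2=v_3-v_4,\ |v_l|\leq6J),\label{quad}\\
\Phi(v+n_k)-\Phi(v)&=s_0s_1c(k)&&(|v|\leq2J,\ k\text{ with law }Y/|Y|)\label{col}
\end{align}
fails with probability $O(H^2\zeta+1/J)$, when the $v$'s are chosen uniformly. Fix a function $\Phi$ for which both failure rates are of this size.

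We now use the self-correction argument of~\cite{BLR}. Fix any $|n|\leq2J$, and take $v,v',v''$ uniform in $[-2J,2J]$. Two applications of \eqref{quad} show that, with probability at least $0.999$,
\[
\Phi(v+n)-\Phi(v'+n)=\Phi(v''+v-v')-\Phi(v'')=\Phi(v)-\Phi(v').
\]
So $\Phi(v+n)-\Phi(v)$ takes one value $\phi(n)$ for at least $99$ per cent of the $v\in[-2J,2J]$. For $|n|,|n'|\leq J$, some $v\in[-J,J]$ is typical for both $n$ and $n+n'$, with $v+n$ typical for $n'$. Hence $\phi(n+n')=\phi(n)+\phi(n')$, and so $\phi(n)=n\phi(1)$ for $|n|\leq J$.

By \eqref{col}, we have $s_0s_1g\,c(i_0,k)\equiv n_k\phi(1)\pmod a$ on a set of $Y$-measure at least $|Y|/2$. On this set $c(i_0,k)/n_k\bmod a$ takes at most $s_0s_1g\ll\rho^{-6}$ values. One of them has $Y$-measure $\gg\rho^8$, which proves the lemma with $i=i_0$.
\end{proof}

\end{document}
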